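\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{proof}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\BS}{\backslash}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\num}{\mathit{num}}
\newcommand{\den}{\mathit{den}}
\newcommand{\set}[2]{\{ \, #1 \mid #2 \, \}}

\begin{document}
\sloppy

\title{A short proof of the encoding theorem for categorial grammars
with unique category assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A categorial grammar has unique category assignment
if it gives exactly one category to every symbol.
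Vishnikin and Okhotin (2025) proved that
every context-free language without the empty string
is an inverse homomorphic image of a language defined by such a grammar.
This paper presents a short self-contained proof of their theorem.
Of the six families of auxiliary strings in the original construction,
only the first is kept,
and the absence of unintended reductions
follows from one observation on reduction trees and one induction.
The homomorphism is also simpler:
it inserts the same fixed string in front of every symbol.
\end{abstract}

\section{Introduction}

In a categorial grammar,
as conceived by Ajdukiewicz~\cite{Ajdukiewicz} and Bar-Hillel~\cite{BarHillel},
the syntax of a language is described
entirely by the categories attached to its symbols.
Bar-Hillel, Gaifman and Shamir~\cite{BGS} showed
that these grammars define exactly the context-free languages
without the empty string.
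The simulation of a context-free grammar
gives a symbol several categories,
and choosing one of them corresponds to choosing a rule.

Grammars with \emph{unique category assignment},
also called rigid grammars, do not have this choice.
Their learnability was studied by Kanazawa~\cite{Kanazawa},
and their closure properties by Vishnikin~\cite{Vishnikin}.
For the Lambek calculus~\cite{Lambek},
the restriction causes no loss of power,
as shown by Safiullin~\cite{Safiullin},
whereas for categorial grammars it rules out even the language $a^+$.
Nevertheless, Vishnikin and Okhotin~\cite{VO} proved
that every context-free language $L \subseteq \Sigma^+$
is of the form $h^{-1}(L')$,
where $h$ is a non-erasing homomorphism
and $L'$ is defined by a categorial grammar with unique category assignment.

Their proof begins with a string of categories $x$
that has two reductions:
one to the encoding of a rule, and the other to a dummy category.
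Five further families of strings, $y$, $z$, $z'$, $u$ and $w$,
together with two sentinel categories,
are then used to obtain a choice between many rules
and to isolate the images of adjacent symbols from each other.
Most of the work lies in examining the prefixes and suffixes of these strings.
This appears to be the only proof of the theorem in the literature.

This paper shows that the first string is enough.
After the definitions in Section~\ref{section_definitions},
it is observed in Section~\ref{section_choice}
that putting one more category on each side of $x$
gives a block which either vanishes
or leaves the encoding of its rule behind.
A choice between any number of rules
is then obtained by concatenating the blocks.
In Section~\ref{section_encoding},
this concatenation is inserted before every symbol of the input string.
There is no need to isolate the images of the symbols,
or to check that exactly one rule is chosen in each of them:
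a simple invariant shows that the categories left by the blocks
cannot justify anything that is false in the original grammar.

The following ingredients are due to Vishnikin and Okhotin~\cite{VO}:
the replacement of each primitive category $p$ with $p/p$;
the string $x$ and its properties (Lemma~\ref{lemma_x} below);
and the idea of confining a string between two divisions
(their Proposition~2, of which Lemma~\ref{lemma_span} below is a variant).
Strings enclosed between a right and a left division
also occur in the study of conjoinable types
in the Lambek calculus, see Pentus~\cite{Pentus}.
What is new is the use of the blocks in Lemma~\ref{lemma_gamma},
the treatment of terminal symbols as denominators,
and the resulting argument for correctness.
Everything needed for the theorem is proved below,
except for the Greibach normal form.

\section{Definitions}\label{section_definitions}

All languages in this paper consist of non-empty strings.
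The empty string is denoted by $\varepsilon$.

\begin{definition}
\emph{Categories} over a finite set $P$ of \emph{primitive categories}
are the elements of $P$
and the expressions $(A/B)$ and $(B \BS A)$, where $A$ and $B$ are categories.
A \emph{reduction step} in a string of categories
replaces a substring $A/B;\, B$ or $B;\, B \BS A$ with $A$.
If $\alpha$ can be turned into $\beta$ in zero or more steps,
then $\alpha$ is \emph{reducible} to $\beta$, written $\alpha \vdash \beta$.
\end{definition}

\begin{definition}
A \emph{categorial grammar with unique category assignment}
consists of an alphabet $\Omega$, a set $P$ of primitive categories,
one category $C_a$ for each $a \in \Omega$,
and a \emph{target category} $T$, not necessarily primitive.
It defines the language
$\set{a_1 \ldots a_n \in \Omega^+}{C_{a_1}; \ldots; C_{a_n} \vdash T}$.
\end{definition}

For a context-free grammar $G=(\Sigma, N, R, S)$,
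derivability is denoted by $\Rightarrow^*$,
and $L_G(X)=\set{w \in \Sigma^+}{X \Rightarrow^* w}$ for $X \in N$.

\begin{oldtheorem}[Greibach~\cite{GreibachNF}]\label{theorem_gnf}
Every context-free language $L \subseteq \Sigma^+$
is defined by a grammar $(\Sigma, N, R, S)$
in which all rules are of the form $X \to a\beta$,
with $a \in \Sigma$ and $\beta \in N^*$.
\end{oldtheorem}

\subsection{Reduction trees}

A reduction of a string to a single category
is represented by a binary tree in the usual way.
Its leaves, from left to right, are labelled with the categories of the string.
An internal node labelled with $A$
has a \emph{functor} child, labelled with $A/B$ or $B \BS A$,
and an \emph{argument} child, labelled with $B$.
The \emph{span} of a node is the substring formed by the leaves of its subtree;
it is reducible to the label of the node.

The sets of \emph{numerators} and of \emph{denominators} of a category
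are empty if the category is primitive,
and for $C=A/B$ or $C=B \BS A$ they are
\begin{equation*}
	\num(C)=\{A\} \cup \num(A),
	\qquad
	\den(C)=\{B\} \cup \den(A).
\end{equation*}

\begin{proposition}\label{proposition_head}
In a reduction tree, the label of an internal node
is a numerator of some category in the span of this node,
and the label of an argument
is a denominator of some leaf.
\end{proposition}
\begin{proof}
Descend from an internal node through functor children to a leaf $C$.
By induction from the bottom,
all internal nodes on this path have labels in $\num(C)$,
and their argument children have labels in $\den(C)$.
\end{proof}

\section{Simulating the choice of a rule}\label{section_choice}

Fix a grammar $G=(\Sigma, N, R, S)$ as in Theorem~\ref{theorem_gnf}.
The primitive categories are the symbols in $\Sigma \cup N$
and one new symbol $t$.
For each of them, let $\wh{p}=p/p$, and denote $\wh{t}$ by $E$.
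For $X, Y \in \Sigma \cup N$ and $\beta \in (\Sigma \cup N)^*$,
define the categories
\begin{equation*}
	[X, \varepsilon]=\wh{X},
	\qquad
	[X, Y\beta]=[X, \beta]/\wh{Y}.
\end{equation*}
The category $[X,\beta]$ uniquely determines $X$ and $\beta$.
It stands for an $X$ that still lacks $\beta$ on its right.

A rule $r$ of the form $X \to Y_1 \ldots Y_k$,
where $Y_1 \in \Sigma$ and $Y_2, \ldots, Y_k \in N$,
is encoded by the category $A_r=[X, Y_1 \ldots Y_k]$, so that
\begin{equation}\label{eq_rule}
	A_r;\ \wh{Y}_1; \ldots; \wh{Y}_k \ \vdash\ \wh{X}.
\end{equation}
The goal of this section is a single string reducible to every $A_r$.
It is assembled from the following strings, one for each rule,
in which the braces only mark pairs of adjacent categories:
\begin{equation*}
	x_r = A_r/E;\ E;\
	\underbrace{t;\ t \BS \wh{Y}_1};\
	\underbrace{Y_1;\ Y_1 \BS \wh{Y}_2};\ \ldots;\
	\underbrace{Y_{k-1};\ Y_{k-1} \BS \wh{Y}_k};\
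	\underbrace{Y_k;\ Y_k \BS X};\
	X \BS E.
\end{equation*}

\begin{example}
For the rule $S \to a$, the category $A_r$ is $\wh{S}/\wh{a}$,
and the string
$x_r = A_r/E;\ E;\ t;\ t \BS \wh{a};\ a;\ a \BS S;\ S \BS E$
has the following two reductions.
\begin{equation*}
	\infer{A_r}{
		A_r/E
		&
		\infer{E}{
			\infer{S}{
				\infer{a}{
					\infer{\wh{a}}{\infer{t}{E & t} & t \BS \wh{a}}
					& a}
				& a \BS S}
			& S \BS E}
	}
\end{equation*}
\begin{equation*}
	\infer{E}{
		\infer{S}{
			\infer{\wh{S}}{
				\infer{A_r}{A_r/E & E}
				&
				\infer{\wh{a}}{t & t \BS \wh{a}}}
			&
			\infer{S}{a & a \BS S}}
		& S \BS E}
\end{equation*}
\end{example}

\begin{lemma}[cf.~{\cite[Claims 1 and 3]{VO}}]\label{lemma_x}
For every rule $r$,
\begin{enumerate}\renewcommand{\theenumi}{\Roman{enumi}}
\item\label{lemma_x_reduces}
	$x_r \vdash A_r$ and $x_r \vdash E$;
\item\label{lemma_x_proper}
	proper prefixes of $x_r$ are not reducible to $E$,
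	and its proper suffixes are not reducible to $A_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{lemma_x_reduces})
Reducing from left to right, starting with the second category, successively gives
$t, \wh{Y}_1, Y_1, \ldots, \wh{Y}_k, Y_k, X, E$.
Hence $x_r \vdash A_r/E;\, E \vdash A_r$.
If the first two categories and the marked pairs are reduced instead,
then, by~\eqref{eq_rule},
\begin{equation*}
	x_r \ \vdash\ A_r;\ \wh{Y}_1; \ldots; \wh{Y}_k;\ X;\ X \BS E
	\ \vdash\ \wh{X};\ X;\ X \BS E \ \vdash\ E.
\end{equation*}

(\ref{lemma_x_proper})
The first category of $x_r$ is not $E$, and the last is not $A_r$,
which settles prefixes and suffixes of length one.
For longer ones, apply Proposition~\ref{proposition_head}:
in $x_r$, only the last category has $E$ among its numerators,
and only the first has $A_r$.
\end{proof}

The key step is to enclose $x_r$ in the following \emph{block}:
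\begin{equation*}
	b_r = E \BS (A_r/E);\ x_r;\ A_r \BS E.
\end{equation*}
Let $R=\{r_1, \ldots, r_m\}$, and define
\begin{equation*}
	\gamma = E;\ b_{r_1};\ \ldots;\ b_{r_m}.
\end{equation*}

\begin{lemma}\label{lemma_gamma}
For every rule $r$, the string $\gamma$ is reducible to $A_r$.
\end{lemma}
\begin{proof}
For each rule $s$, the two reductions of $x_s$
give two ways of passing $E$ through its block:
\begin{align*}
	E;\ b_s &\ \vdash\ A_s/E;\ E;\ A_s \BS E
		\ \vdash\ A_s;\ A_s \BS E \ \vdash\ E, \\
	E;\ b_s &\ \vdash\ A_s/E;\ A_s;\ A_s \BS E
		\ \vdash\ A_s/E;\ E.
\end{align*}
Process the blocks of $\gamma$ from left to right,
in the second way for $s=r$, and in the first way for all other $s$.
This gives $\gamma \vdash A_r/E;\, E \vdash A_r$.
\end{proof}

\section{Encoding a context-free grammar}\label{section_encoding}

The image of a symbol $a \in \Sigma$ is the string of categories
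\begin{equation*}
	h(a)=\gamma;\ \wh{a},
\end{equation*}
and $h$ is extended to $\Sigma^+$ by concatenation.

\begin{lemma}[Main lemma]\label{lemma_main}
Let $w \in \Sigma^+$ and $X \in N$.
Then $w \in L_G(X)$ if and only if $h(w) \vdash \wh{X}$.
\end{lemma}

\begin{proof}[Proof of the ``only if'' part]
Induction on $|w|$.
Let the derivation of $w$ begin with a rule $r$
of the form $X \to a Y_2 \ldots Y_k$, with $k \geqslant 1$,
so that $w=a w_2 \ldots w_k$ and $w_i \in L_G(Y_i)$.
By Lemma~\ref{lemma_gamma}, the induction hypothesis and~\eqref{eq_rule},
\begin{equation*}
	h(w) = \gamma;\ \wh{a};\ h(w_2); \ldots; h(w_k)
	\ \vdash\ A_r;\ \wh{a};\ \wh{Y}_2; \ldots; \wh{Y}_k
	\ \vdash\ \wh{X}.
	\qedhere
\end{equation*}
\end{proof}

The converse needs one fact about arbitrary reductions:
every string $x_r$ is reduced as a whole.

\begin{lemma}\label{lemma_span}
In every reduction tree of $h(w)$ to $\wh{X}$,
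the substring $x_r$ of each occurrence of a block $b_r$
is the span of a node labelled with $E$ or with $A_r$.
\end{lemma}
\begin{proof}
Every denominator of a category in $h(w)$,
as well as the label of the root,
is of the form $p$, $\wh{p}$ or $A_s$, with $p$ primitive and $s \in R$.
The categories $E \BS (A_r/E)$, $A_r/E$ and $A_r \BS E$ are not of these forms
(for $A_r/E$, note that the outermost division in $A_s$
is by $\wh{a} \neq E$, with $a \in \Sigma$).
Hence, by Proposition~\ref{proposition_head},
all nodes with these three labels are functors.

Consider an occurrence of $b_r$.
Its first leaf $E \BS (A_r/E)$ is a functor,
so its parent is labelled with $A_r/E$ and has a span ending just before $x_r$.
This parent is again a functor,
and its argument is a node $u$, labelled with $E$,
whose span \emph{begins where $x_r$ begins}.
The last leaf $A_r \BS E$ of the block is also a functor,
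and its argument is a node $v$, labelled with $A_r$,
whose span \emph{ends where $x_r$ ends}.

If the span of $u$ is a prefix of $x_r$,
then it is the whole $x_r$ by Lemma~\ref{lemma_x}(\ref{lemma_x_proper}).
Otherwise, $u$ is a proper ancestor of the last leaf of the block,
and therefore of its sibling $v$.
Then the span of $v$ is a suffix of $x_r$,
and it is the whole $x_r$ by Lemma~\ref{lemma_x}(\ref{lemma_x_proper}).
\end{proof}

\begin{proof}[Proof of the ``if'' part of Lemma~\ref{lemma_main}]
Take a reduction tree of $h(w)$ to $\wh{X}$,
and turn the nodes given by Lemma~\ref{lemma_span} into leaves
by deleting their descendants.
The resulting tree has one leaf $\wh{a}$ for each symbol $a$ of $w$,
and all its other leaves have labels in the set
\begin{equation*}
	Q=\{E\} \cup
	\set{A_r,\ \ A_r/E,\ \ E \BS (A_r/E),\ \ A_r \BS E}{r \in R}.
\end{equation*}
Let the \emph{yield} of a node be the string over $\Sigma$
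spelled by the leaves $\wh{a}$ in its subtree.
It is claimed that every node, with label $C$ and yield $y$,
is of one of the following two kinds:
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item
	$C \in Q$ and $y=\varepsilon$;
\item
	$C=[Y, \beta]$ and $Y \Rightarrow^* y\beta$,
	where $Y \in \Sigma \cup N$ and $\beta \in N^*$.
\end{enumerate}
The kind is determined by the label.
Indeed, each category in $Q$ either contains $t$
or is a division by $\wh{a}$, with $a \in \Sigma$,
and neither holds for the labels in~(b).

The claim is proved by induction from the leaves up.
A leaf $\wh{a}=[a,\varepsilon]$ is of kind~(b),
and the other leaves are of kind~(a).
Consider an internal node.
By the induction hypothesis, its argument child does not have a primitive label,
and so its functor child is labelled neither with $E$ nor with any $[Y,\varepsilon]$.
Two cases remain.
\begin{itemize}
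\item
	The functor is $A_r/E$, $E \BS (A_r/E)$ or $A_r \BS E$.
	Then the argument is $E$ or $A_r$,
	so both children are of kind~(a).
	The node is labelled with $A_r$, $A_r/E$ or $E$,
	and is of kind~(a) as well.
\item
	The functor is some $A_r$, or is of kind~(b).
	Either way, its label is $[Y, Z\beta]$,
	with $Z \in \Sigma \cup N$ and $\beta \in N^*$,
	and its yield $y$ satisfies $Y \Rightarrow^* yZ\beta$;
	for $A_r$, this is the rule $r$ itself, with $y=\varepsilon$.
	The argument is $\wh{Z}=[Z,\varepsilon]$, which is of kind~(b),
	so its yield $z$ satisfies $Z \Rightarrow^* z$.
	The node has label $[Y,\beta]$ and yield $yz$,
	and $Y \Rightarrow^* yz\beta$.
	Thus it is of kind~(b).
\end{itemize}
The root has label $[X,\varepsilon]$ and yield $w$,
and therefore $X \Rightarrow^* w$.
\end{proof}

It remains to regard the categories in $h(a)$ as symbols.

\begin{theorem}[Vishnikin and Okhotin~\cite{VO}]\label{theorem_main}
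Let $L \subseteq \Sigma^+$ be context-free.
Then there is a categorial grammar $G'$ with unique category assignment,
over some alphabet $\Omega$,
and a homomorphism $h \colon \Sigma \to \Omega^+$,
such that, for every string $w$,
\begin{equation*}
	w \in L \quad \Longleftrightarrow \quad h(w) \in L(G').
\end{equation*}
\end{theorem}
\begin{proof}
Let $G$ be a grammar for $L$ given by Theorem~\ref{theorem_gnf},
and define $h$ as above.
Let $\Omega$ be the finite set of categories
that occur as elements of the strings $h(a)$, for $a \in \Sigma$.
In $G'$, assign to each element of $\Omega$ that very category,
and take $\wh{S}$ as the target.
For $w \in \Sigma^+$, the equivalence is Lemma~\ref{lemma_main} with $X=S$,
and for $w=\varepsilon$ both sides are false.
\end{proof}

The consequences drawn in~\cite{VO},
namely a hardest context-free language in the sense of Greibach~\cite{GreibachHardest}
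and an inherently ambiguous language in this class,
depend only on the statement of the theorem.
The present construction gives some additional information on the encoding.

\begin{corollary}
In Theorem~\ref{theorem_main}, one can take $\Omega \supseteq \Sigma$
and $h(a)=\gamma a$, with the same string $\gamma$ for all $a \in \Sigma$.
If $L$ is given by a grammar in the Greibach normal form
with $m$ rules, whose right-hand sides have total length $n$,
then $|\gamma|=2n+7m+1$.
\end{corollary}
\begin{proof}
Rename each symbol $\wh{a} \in \Omega$ to $a$.
A rule with $k$ symbols on its right-hand side
contributes a block of $2k+7$ categories.
\end{proof}

\section{Conclusion}

A single string with two reductions per rule
suffices to simulate a context-free grammar
under unique category assignment.
Vishnikin and Okhotin~\cite{VO} ask about the power of this restriction
in combinatory and in conjunctive categorial grammars.
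Since $\gamma$ is a plain concatenation of blocks,
the present encoding may be a convenient starting point for those models.
For combinatory grammars,
the first obstacle is Lemma~\ref{lemma_span},
whose proof relies on there being no reduction rules other than the two basic ones.

\end{document}
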